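\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmO}{\mathrm{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{{\upshape\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein functions and Getoor's conjecture]
{Bernstein functions and Getoor's conjecture for L\'evy processes and their projections}
\author{Claude}
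\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a real L\'evy process with resolvent densities, whose
characteristic exponent has almost increasing modulus, satisfies Hunt's
hypothesis (H) unless it has bounded variation and non-zero drift. The
condition on the modulus is optimal, and the result establishes Getoor's
conjecture on the line for all unimodal L\'evy measures. We also solve the
projection problem for (H): in each dimension $d\ge2$ there is a
self-decomposable process that fails (H), although its projections onto
all proper subspaces satisfy it.
\end{abstract}

\maketitle

\section{Introduction}

By the classical theorem of Kellogg and Evans, the irregular points of a
compact set form a set of Newtonian capacity zero. In Hunt's potential
theory of Markov processes \cite{Hu58} this fact becomes a hypothesis:
\[
\text{(H)}\qquad \text{\em every semipolar set is polar.}
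\]
Under the usual duality assumptions, (H) is equivalent to the bounded
maximum principle, see \cite{BG68,BG70}. It fails for uniform motion.
Getoor conjectured that it holds for all L\'evy processes apart from
extremely non-symmetric cases of this kind. The history of the problem is
told in the survey \cite{HS19}. Positive answers are known for stable
processes \cite{BG70,Ka76,Ra88}, for processes with a non-degenerate
Gaussian part \cite{HS12}, for special subordinators without drift
\cite{HSZ15}, and under several quantitative conditions on the exponent,
the small jumps or the Green function \cite{HN16,HS16,HS18,HSZ15}.

In 2026, Sun \cite{Su26a} showed that the absence of a drift does not
suffice. He constructed a driftless subordinator which fails (H), and also
pure-jump counterexamples with a smooth positive L\'evy density and smooth
transition densities. The sequel \cite{Su26b} deals with L\'evy densities
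lying between two powers and with independent sums.

\medskip

The purpose of this paper is to find a natural range of validity for the
conjecture on the line, and to decide whether the multidimensional problem
can be reduced to the line. Let $X=(X_s)_{s\ge0}$ be a L\'evy process in
$\R^d$ with exponent $\psi$, so that
\[
\E\, e^{i\langle y,X_s\rangle}=e^{-s\psi(y)}\qquad(y\in\R^d,\ s\ge0).
\]
We start from three known results.

\begin{prop}\label{p.known}
For a L\'evy process $X$ in $\R^d$ the following is true.
\begin{enumerate}
\item If $X$ has bounded variation and non-zero drift, then {\rm(H)} fails.
\item If $X$ has resolvent densities and
$|1+\psi|\le(1+\re\psi)f(1+\re\psi)$ for a positive increasing function
$f$ with $\int_1^\infty(\lambda f(\lambda))^{-1}\ud\lambda=\infty$, then
{\rm(H)} holds.
\item If $X$ satisfies {\rm(H)}, then so does its orthogonal projection
onto any subspace.
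\end{enumerate}
\end{prop}

For a) see \cite[Proposition 5.3]{HSW21}. Part b) is Rao's extension
\cite{Ra88} of a theorem of Kanda \cite{Ka76} and Forst \cite{Fo75}, and
c) is \cite[Lemma 3.4]{HS18}.

Two problems arise. The first is to say when a) describes the {\em only}
obstruction to (H). By Sun's examples, smoothness is of no help here. As
far as we know, the question was open even for real self-decomposable
processes and for subordinators with a decreasing L\'evy density. The
second is the {\em projection problem}, cf.\ \cite[Section 3]{HS19}: does
(H) for all one-dimensional projections of $X$ imply (H) for $X$? Observe
that a counterexample on the line cannot answer this, and neither can a
pair of independent processes whose sum fails (H).

Our approach comes from the work of Gomilko, Haase and Tomilov \cite{GHT12}
on mean ergodic theorems. They attach to a Bernstein function $g$ a
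{\em rate function} $r(t)$, equal to half the norm of the product of $g$
with the Ces\`aro kernel of length $t$. They then show that $r(t)$ is
comparable with a single value $|g(z)|$, $|z|=1/t$, and that for special
Bernstein functions $z$ may be taken on the imaginary axis. We use both
ideas, with $t\to0$ in place of $t\to\infty$. The comparison on the
imaginary axis has a counterpart for every real L\'evy process, namely
\begin{equation}\label{e.M}
|\psi(v)|\ge c\sup_{|y|\le v}|\psi(y)|
\qquad\text{for some $c>0$ and all large $v$},
\end{equation}
and this turns out to be the right hypothesis for the first problem. The
norm identity bounds the probability that a subordinator crosses a randomly
shifted grid, and this enters our solution of the second.

\medskip

The main results are as follows. A real L\'evy process with resolvent
densities and property \eqref{e.M} fails (H) if and only if it has bounded
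variation and non-zero drift (Theorem \ref{t.main}). The constant $c$
cannot be replaced by any function tending to zero (Theorem \ref{t.sharp}).
The result applies whenever the L\'evy density is dominated by its local
averages (Theorem \ref{t.density}). This covers all unimodal L\'evy
measures, and it decides an example of Hu, Sun and Zhang that was left
open in \cite{HS19} (Example \ref{x.HSZ}). The projection problem has a
negative answer in the strongest sense: for each $d\ge2$ we exhibit a
self-decomposable process in $\R^d$ which fails (H), while all its
projections onto proper subspaces satisfy (H) (Theorem \ref{t.proj}).
Hence Getoor's conjecture for self-decomposable processes is true for
$d=1$ and false for every $d\ge2$. We do not characterize (H) for
arbitrary L\'evy processes.

\subsection{Notation and Terminology}

L\'evy processes start at $0$ and have c\`adl\`ag paths. For a Borel set
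$B$ let $T_B^x:=\inf\{s>0: x+X_s\in B\}$. The set $B$ is {\em polar} if
$T_B^x=\infty$ almost surely for every $x$, and {\em thin} if $T_B^x>0$
almost surely for every $x$. A {\em semipolar} set is one covered by
countably many thin sets. We say that $X$ has {\em resolvent densities} if
the measure $\int_0^\infty e^{-s}\Prob(X_s\in\cdot)\,\ud s$ is absolutely
continuous. This is so if $X$ has transition densities. A L\'evy measure on
$\R$ is {\em unimodal} if it has a density which increases on
$(-\infty,0)$ and decreases on $(0,\infty)$. Monotonicity is always meant
in the weak sense. General references are \cite{Sa99} for L\'evy processes
and \cite{SSV10} for Bernstein functions.

\section{Preliminaries}

\subsection{Characteristic Exponents}

We write the L\'evy--Khintchine formula as
\[
\psi(y)=-i\langle\gamma,y\rangle+\langle Qy,y\rangle
+\int\big(1-e^{i\langle x,y\rangle}
+i\langle x,y\rangle 1_{\{|x|\le1\}}\big)\,\mu(\ud x).
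\]
For $v\ge1$ put $\psi^*(v):=\sup_{|y|\le v}|\psi(y)|$ and
\[
q(v):=\|Q\|v^2+\int\min(1,v^2|x|^2)\,\mu(\ud x),\qquad
\beta(v):=\gamma-\int_{1/v<|x|\le1}x\,\mu(\ud x).
\]
The last two quantities are familiar from Pruitt's paper \cite{Pr81}. The
functions $\psi^*$ and $q$ are continuous and increasing. The process has
bounded variation if and only if $Q=0$ and
$\int_{|x|\le1}|x|\,\mu(\ud x)<\infty$, and then its {\em drift} is
$\lim_{v\to\infty}\beta(v)$. We record three elementary inequalities.

\begin{lemma}\label{l.elem}
For $v\ge1$ and $K\in\N$ one has
\begin{align}
|\psi(y)+i\langle\beta(v),y\rangle|&\le2q(v)&&(|y|\le v),\label{e.lin}\\
|\psi(Ky)-K\psi(y)|&\le K^2\re\psi(y)&&(y\in\R^d).\label{e.mult}
\end{align}
If $d=1$, then in addition
\begin{equation}\label{e.small}
Qv^2+v^2\int_{|x|\le1/v}x^2\,\mu(\ud x)\le3\re\psi(v).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e.lin}, split the integral at $|x|=1/v$ and use
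$|1-e^{iu}+iu|\le u^2/2$ and $|1-e^{iu}|\le2$. For \eqref{e.mult}, note
that the linear terms cancel and that, with $\zeta=e^{iu}$,
\[
|1-\zeta^K-K(1-\zeta)|=|1-\zeta|\,\Big|\sum_{j=0}^{K-1}(\zeta^j-1)\Big|
\le K(K-1)(1-\cos u).
\]
Finally, \eqref{e.small} holds since $u^2\le3(1-\cos u)$ for $|u|\le1$.
\end{proof}

\subsection{Bernstein Functions and Rates}

If $Z$ is a subordinator, then $\E\,e^{-zZ_s}=e^{-sg(z)}$ for $\re z\ge0$,
where
\[
g(z)=bz+\int_{0+}^\infty(1-e^{-zx})\,\mu(\ud x)
\]
is a Bernstein function and $b\ge0$ is the drift. The exponent of $Z$ is
$g(-iy)$. The {\em rate function} of $g$, or of $Z$, is
\[
r(t):=\frac bt+\int_{0+}^\infty\min(x/t,1)\,\mu(\ud x)\qquad(t>0).
\]
The function $tr(t)$ is increasing and tends to $b$ as $t\to0$. Let $\Wip$
be the Banach algebra of Laplace transforms of bounded measures on
$[0,\infty)$, normed by total variation, and let
$\Ce_t(z):=\frac1t\int_0^te^{-zx}\,\ud x$. The next statement collects
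Theorem 3.1, Lemma 4.1 and Theorem 2.8 of \cite{GHT12}.

\begin{thm}\label{t.GHT}
Let $g\ne0$ and $r$ be as above, and let $t>0$ and $\re z\ge0$.
\begin{enumerate}
\item $\Ce_t\,g\in\Wip$ and $\|\Ce_t\,g\|_{\Wip}=2r(t)$.
\item $r(t)\le e\,g(1/t)$, and $|g(z)|\le2r(t)$ if $|z|\le1/t$.
\item If $g$ is special, i.e., if $z/g(z)$ is a Bernstein function too,
then $g(|z|)\le3e\,|g(z)|$.
\end{enumerate}
\end{thm}

We shall use part a) in the following probabilistic form.

\begin{cor}\label{c.cross}
If $Z$ is a subordinator with rate function $r$, then
\[
\E\min(1,Z_s/t)\le s\,r(t)\qquad(s,t>0).
\]
\end{cor}

\begin{proof}
Let $V$ be uniform on $[0,t]$ and independent of $Z$. The left-hand side
equals $p:=\Prob(V+Z_s>t)$. The difference of the laws of $V$ and $V+Z_s$
gives mass $p$ to $[0,t]$ and mass $-p$ to $(t,\infty)$. Its Laplace
transform is
\[
\Ce_t\,(1-e^{-sg})=\Ce_t\,g\int_0^se^{-ug}\,\ud u .
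\]
The last integral is the transform of a positive measure of mass $s$.
Therefore $2p\le2s\,r(t)$.
\end{proof}

\subsection{Energy}

For a finite positive measure $\sigma$ on $\R^d$ with Fourier transform
$\widehat\sigma$ let
\[
I_\lambda(\sigma):=\int_{\R^d}\re\frac1{\lambda+\psi(y)}\,
|\widehat\sigma(y)|^2\,\ud y\qquad(\lambda>0).
\]
This is a decreasing function of $\lambda$. To see this, insert a factor
$e^{-\varepsilon|y|^2}$. The integral then becomes
$\int_0^\infty e^{-\lambda s}\,\E\Phi_\varepsilon(X_s)\,\ud s$, where
$\Phi_\varepsilon\ge0$ is the convolution of $\sigma$, its reflection and
a Gaussian. Now let $\varepsilon\to0$ and use monotone convergence.

The following criterion rests on \cite[Theorem 1]{Ra88}. It is due in this
form to Hu, Sun and Zhang, see \cite[Proposition 2.1]{HS16}.

\begin{thm}\label{t.energy}
A L\'evy process in $\R^d$ with resolvent densities satisfies {\rm(H)} if
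and only if $\lim_{\lambda\to\infty}I_\lambda(\sigma)=0$ for every finite
positive measure $\sigma$ with $I_1(\sigma)<\infty$.
\end{thm}

We need a discrete consequence of it. The proof is a variant of the
argument by which Rao obtained Proposition \ref{p.known}\,b).

\begin{lemma}\label{l.shell}
Suppose that $X$ has resolvent densities and fails {\rm(H)}. Then there
are $\Lambda\ge2$ and points $y_n\in\R^d$, defined for all large $n$, with
\begin{equation}\label{e.shell}
\Lambda^{n-1}<|\psi(y_n)|\le\Lambda^n\qquad\text{and}\qquad
\sum_n\Lambda^{-n}\re\psi(y_n)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\sigma$ with $I_1:=I_1(\sigma)<\infty$ and
$I_\infty:=\lim_{\lambda\to\infty}I_\lambda(\sigma)>0$. Put
$m(\ud y):=|\widehat\sigma(y)|^2\ud y$ and
$N(\lambda):=m\{|\psi|\le\lambda\}$. Where $|\psi|\le\lambda$ we have
$\re(\lambda+\psi)^{-1}\ge1/(4\lambda)$. Thus
\[
N(\lambda)\le C_1\lambda\quad(\lambda\ge1),\qquad C_1:=4I_1 .
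\]
By dominated convergence, $\int\re\psi\,|\lambda+\psi|^{-2}\ud m\to0$ as
$\lambda\to\infty$. Let $L:=16C_1/I_\infty$. For large $\lambda$ it follows
that
\[
\frac{I_\infty}2\le\int\frac{\lambda\,\ud m}{|\lambda+\psi|^2}
\le\frac{N(L\lambda)}\lambda
+\sum_{j\ge0}\frac{\lambda\,N(2^{j+1}L\lambda)}{(2^jL\lambda)^2}
\le\frac{N(L\lambda)}\lambda+\frac{I_\infty}4 .
\]
Hence $N(\lambda)\ge c_1\lambda$ for large $\lambda$, where
$c_1:=I_\infty/(4L)$.

Let $\Lambda:=2C_1/c_1$ and $S_n:=\{\Lambda^{n-1}<|\psi|\le\Lambda^n\}$.
Then $c_1\Lambda^n/2\le m(S_n)<\infty$ for large $n$. Pick $y_n\in S_n$ at
which $\re\psi$ does not exceed its $m$-average over $S_n$. Then
\[
\Lambda^{-n}\re\psi(y_n)\le\frac2{c_1}\int_{S_n}\frac{\re\psi}{|\psi|^2}\,\ud m
\le\frac8{c_1}\int_{S_n}\re\frac1{1+\psi}\,\ud m ,
\]
and the sum over $n$ is at most $8I_1/c_1$.
\end{proof}

\section{Deciding (H) in Terms of the Modulus of the Exponent}\label{s.main}

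For a subordinator, the drift is the limit of $tr(t)$ at $0$. For a general
process we work with $\psi^*(1/t)$ in place of $r(t)$. The next lemma
detects a drift from the values of this function along a sequence.

\begin{lemma}\label{l.drift}
Let $X$ be a L\'evy process in $\R^d$, let $1\le v_n\nearrow\infty$, and
suppose that the numbers $a_n:=\psi^*(v_n)$ satisfy
\begin{equation}\label{e.drift}
0<a_{n+1}\le La_n\quad\text{for some $L$ and all $n$},\qquad
\sum_n\frac{q(v_n)}{a_n}<\infty .
\end{equation}
Then $X$ has bounded variation and non-zero drift.
\end{lemma}

\begin{proof}
Write $\beta_n:=\beta(v_n)$. By \eqref{e.lin},
$\big|a_n-v_n|\beta_n|\big|\le2q(v_n)$, and so $v_n|\beta_n|/a_n\to1$.
Applying \eqref{e.lin} on the ball $|y|\le v_n$, once with $v=v_n$ and once
with $v=v_{n+1}$, we obtain $v_n|\beta_{n+1}-\beta_n|\le4q(v_{n+1})$. For
large $n$ we therefore have $\beta_n\ne0$ and
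\[
|\beta_{n+1}-\beta_n|\le8L\,\frac{q(v_{n+1})}{a_{n+1}}\,|\beta_n| .
\]
The factors in front of $|\beta_n|$ are summable. Hence $|\beta_n|$
eventually stays between two positive constants, and $\beta_n$ converges
to some $b\ne0$.

It follows that $a_n/v_n\to|b|$, and \eqref{e.drift} yields
$\sum_nq(v_{n+1})/v_n<\infty$. This forces $Q=0$. Moreover,
\[
\int_{1/v_{n+1}<|x|\le1/v_n}|x|\,\mu(\ud x)\le\frac{q(v_{n+1})}{v_n}.
\]
So $X$ has bounded variation, and its drift is $b$.
\end{proof}

We come to our first main result.

\begin{thm}\label{t.main}
Let $X$ be a L\'evy process in $\R^d$ with resolvent densities. Suppose
that, for some $c>0$, one of the following conditions is satisfied.
\begin{enumerate}
\item $d=1$ and $|\psi(v)|\ge c\,\psi^*(v)$ for all large $v$.
\item $\re\psi(y)\ge c\,q(|y|)$ for all large $|y|$.
\end{enumerate}
Then {\rm(H)} fails if and only if $X$ has bounded variation and non-zero
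drift.
\end{thm}

\begin{proof}
One implication is Proposition \ref{p.known}\,a). For the other, suppose
that (H) fails and take $\Lambda$ and $y_n$ from Lemma \ref{l.shell}. Since
$\psi$ is continuous, $|y_n|\to\infty$. It suffices to find a sequence
$(v_n)$ as in Lemma \ref{l.drift}, and we may discard finitely many indices
whenever convenient.

In case b), choose $v_n$ with $\psi^*(v_n)=\Lambda^{n-1}$. Then
$v_n<|y_n|$, whence $c\,q(v_n)\le\re\psi(y_n)$, and \eqref{e.drift} follows
from \eqref{e.shell}.

In case a) we may suppose that $y_n>0$, because
$\psi(-y)=\overline{\psi(y)}$. Then
$\Lambda^{n-1}\le\psi^*(y_n)\le\Lambda^n/c$. Fix $k\in\N$ with
$c\Lambda^{k-1}\ge2$ and put $v_n:=y_{kn}$, $a_n:=\psi^*(v_n)$ and
$L:=\Lambda^{k+1}/c$. We obtain
\begin{equation}\label{e.sub}
2a_n\le a_{n+1}\le La_n,\qquad\sum_n\frac{\re\psi(v_n)}{a_n}<\infty .
\end{equation}
In particular, $(v_n)$ is increasing. We have to replace $\re\psi$ by $q$
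in this series. The two need not be comparable, since $\re\psi(v_n)$ does
not see jumps close to the lattice $2\pi\Z/v_n$. We shall recover such
jumps from the earlier frequencies $v_j$.

Fix an integer $K>L/c$. By \eqref{e.mult} and \eqref{e.sub},
\[
\psi^*(Kv_n)\ge K|\psi(v_n)|-K^2\re\psi(v_n)\ge(cK-\rmo(1))\,a_n>a_{n+1}
\]
for $n\ge n_0$, say. Thus $v_{n+1}<Kv_n$ for $n\ge n_0$, and \eqref{e.small}
gives
\[
\mu\{1/v_{j+1}<|x|\le1/v_j\}\le K^2v_j^2\int_{|x|\le1/v_j}x^2\,\mu(\ud x)
\le3K^2\re\psi(v_j)\qquad(j\ge n_0).
\]
Summing over $j<n$, and using \eqref{e.small} once more for $v=v_n$, we
arrive at
\[
q(v_n)\le\mu\{|x|>1/v_{n_0}\}+3K^2\sum_{j=n_0}^n\re\psi(v_j).
\]
Since $\sum_{n\ge j}1/a_n\le2/a_j$, condition \eqref{e.drift} now follows
from \eqref{e.sub}.
\end{proof}

\begin{remark}
For $d=1$, \eqref{e.lin} gives $\psi^*(v)\le|\psi(v)|+4q(v)$, so that b)
implies a). The optimality of a) is shown in Appendix \ref{s.app}.
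\end{remark}

\section{Constructing Thin Sets in Terms of Rates}\label{s.thin}

Under condition b) of Theorem \ref{t.main}, a failure of (H) is always
visible in a one-dimensional projection, namely the one onto the direction
of the drift. We now show that in general it need not be visible in any
proper projection.

The thin sets will be level sets of a function which increases along the
paths. The idea of refuting (H) by recovering time from position occurs in
\cite{Fi14} and \cite{Su26b}. Here each range of time scales will be served
by a different linear functional, and the functionals are joined by
rounding to randomly shifted grids.

\begin{prop}\label{p.thin}
Let $X$ be a L\'evy process in $\R^d$. For $n\ge1$ let $\ell_n$ be a linear
functional on $\R^d$, and let $0<\tau_{n+1}\le\tau_n/2$. Suppose that
\[
\ell_n(X_s)\equiv s+M_n(s)+Z_n(s)\pmod{\tau_n}\qquad(s\ge0),
\]
where $M_n$ is a centred real L\'evy process with
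$\E M_n(s)^2=\delta_ns$, and $Z_n$ is a subordinator with rate function
$r_n$. If
\begin{equation}\label{e.sum}
\sum_n\sqrt{\delta_n/\tau_{n+1}}<\infty\qquad\text{and}\qquad
\sum_n\tau_nr_n(\tau_n)<\infty,
\end{equation}
then there is a compact set which is thin but not polar for $X$.
\end{prop}

\begin{proof}
{\em Step 1: two estimates.} Put $Y_0:=0$ and, for $n\ge1$,
\[
Y_n(s):=s+M_n(s)+Z_n(s),\qquad D_n:=\frac{Y_n-Y_{n-1}}{\tau_n},\qquad
D_n^*:=\sup_{s\le8\tau_n}|D_n(s)|.
\]
Doob's inequality and Corollary \ref{c.cross} give, for $n\ge2$,
\[
\E\min(1,D_n^*)\le\sum_{j=n-1}^n
\Big(2\sqrt{8\delta_j/\tau_n}+8\tau_nr_j(\tau_n)\Big).
\]
Since $\tau_{j+1}\le\tau_n\le\tau_j$ in this sum and $tr_j(t)$ is
increasing, \eqref{e.sum} implies
\begin{equation}\label{e.D}
\sum_n\E\min(1,D_n^*)<\infty .
\end{equation}
Next, for $a>0$, Kolmogorov's inequality yields
\[
\Prob\big(M_n(s)<-s/2\text{ for some }s\ge a\big)
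\le\sum_{j\ge0}\frac{2^{j+1}a\,\delta_n}{(2^{j-1}a)^2}=\frac{16\delta_n}a .
\]
Take $a=8\tau_{n+1}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e.Y}
Y_n(s)\ge s/2\qquad\text{for all large $n$ and all $s\ge8\tau_{n+1}$}.
\end{equation}

{\em Step 2: an increasing function.} Let $\omega=(\omega_n)_{n\ge1}$ be
independent uniform variables on $[0,1)$, independent of all the processes
above. Define functions on $\R^d$ by $h_0:=0$ and
\[
V_n(x):=\operatorname{frac}\Big(\omega_n+\frac{\ell_n(x)-h_{n-1}(x)}{\tau_n}\Big),
\qquad h_n:=h_{n-1}+\tau_nV_n,
\]
where $\operatorname{frac}$ is the fractional part. The limit
$h:=\lim_nh_n$ is a Borel function of $(\omega,x)$, and
$0\le h-h_n\le2\tau_{n+1}$.

Fix $x\in\R^d$. As $h_{n-1}$ depends only on
$\omega_1,\dots,\omega_{n-1}$, the variable $V_n(x)$ is uniform on $[0,1)$.
It is independent of $D_n^*$, so
\[
\Prob\big(\min(V_n(x),1-V_n(x))\le D_n^*\big)\le2\,\E\min(1,D_n^*).
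\]
By \eqref{e.D}, almost surely only finitely many of these events occur. For
the exceptional indices we still have $0<V_n(x)<1$ and $D_n(0+)=0$. Hence
there is a random $s_0>0$ such that
\[
0<V_n(x)+D_n(s)<1\qquad\text{for all $n\ge1$ and $s\le\min(s_0,8\tau_n)$}.
\]
We claim that for these $n$ and $s$
\[
h_n(x+X_s)-h_n(x)=Y_n(s).
\]
For $n=0$ the identity holds for all $s$. If it holds for $n-1$, then
\[
V_n(x+X_s)\equiv V_n(x)+\frac{\ell_n(X_s)-Y_{n-1}(s)}{\tau_n}
\equiv V_n(x)+D_n(s)\pmod1 .
\]
The first and last expressions lie in $[0,1)$, so they are equal, and this
is the identity for $n$.

Given a small $s>0$, choose $n$ with $8\tau_{n+1}<s\le8\tau_n$. Then
$h(x+X_s)-h(x)\ge Y_n(s)-2\tau_{n+1}$. In view of \eqref{e.Y}, for each $x$
we have almost surely
\begin{equation}\label{e.inc}
h(x+X_s)-h(x)\ge s/4\qquad\text{for all sufficiently small $s>0$}.
\end{equation}

{\em Step 3: the level sets.} The events considered below are obtained by
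countable operations from projections of Borel sets in Polish spaces, the
path of $X$ being a point of the Skorokhod space. They are therefore
universally measurable, and Fubini's theorem applies to them.

Let $U:=\int_0^1\Prob(X_t\in\cdot)\,\ud t$. Fix $\omega$ such that, for
$U$-almost every $x$, \eqref{e.inc} holds almost surely. By Lusin's theorem
there is a compact set $B$ of such points $x$, with $U(B)>0$, on which $h$
is continuous. The sets
\[
B_a:=\{x\in B: h(x)=a\}\qquad(a\in\R)
\]
are compact. They are also thin: $T^x_{B_a}>0$ follows from \eqref{e.inc}
if $x\in B_a$, and from the right continuity of the paths otherwise.

Let $S$ be the set of $t\in(0,1)$ such that $X_t\in B$ and
$h(X_{t+s})-h(X_t)\ge s/4$ for all small $s>0$. By independence of the
increments, the expected Lebesgue measure of $S$ is $U(B)>0$. For $k\in\N$,
take those $t\in S$ for which the inequality holds for all $s\le1/k$, and
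divide them among intervals of length $1/k$. This covers $S$ by countably
many subsets on each of which
\[
|t-t'|\le4\,|h(X_t)-h(X_{t'})| .
\]
Lipschitz maps preserve null sets. So if $S$ is not a null set, neither is
$\{h(X_t):t\in S\}$. Thus, with positive probability, $X$ visits $B_a$
during $(0,1)$ for a non-null set of values $a$. By Fubini's theorem, some
fixed $B_a$ is visited with positive probability.
\end{proof}

We can now solve the projection problem.

\begin{thm}\label{t.proj}
Let $d\ge2$, and let $X=(X^1,\dots,X^d)$ consist of independent
subordinators with the Bernstein functions
\[
g_k(z)=\sum_{\substack{n\ge1\\ n\not\equiv k\ (\mathrm{mod}\ d)}}
2^{n^2}\log\big(1+4^{-n^2}z\big)\qquad(k=1,\dots,d).
\]
Then the following assertions hold.
\begin{enumerate}
\item $X$ is self-decomposable, has zero drift and has $C^\infty$
transition densities.
\item $X$ does not satisfy {\rm(H)}.
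\item For every subspace $F\ne\R^d$, the orthogonal projection of $X$ onto
$F$ satisfies {\rm(H)}.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\lambda_n:=2^{n^2}$. Congruences between indices are modulo $d$. We
realize $X^k$ as $\sum_{n\not\equiv k}\Gamma_{k,n}$ with independent gamma
subordinators $\Gamma_{k,n}$, whose Bernstein functions are
$\lambda_n\log(1+z/\lambda_n^2)$. At time $s$, $\Gamma_{k,n}$ has mean
$s/\lambda_n$ and variance $s/\lambda_n^3$. In particular, the sums
converge.

a) The process $X^k$ has zero drift and the L\'evy density
$x^{-1}\sum_{n\not\equiv k}\lambda_ne^{-\lambda_n^2x}$. It is
self-decomposable by \cite[Corollary 15.11]{Sa99}, and by independence so
is $X$. Moreover,
\begin{equation}\label{e.re}
\re\psi(y)=\sum_{k=1}^d\sum_{n\not\equiv k}
\frac{\lambda_n}2\log\big(1+y_k^2/\lambda_n^4\big).
\end{equation}
Hence $e^{-s\psi}$ decays faster than any power for each $s>0$, and the
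densities are smooth.

b) Given $n\ge1$, let $k\equiv n$. Then $X^k$ contains the summand of index
$n+1$ but not that of index $n$. Put
\begin{gather*}
\tau_n:=2^n/\lambda_n,\qquad \ell_n(x):=\lambda_{n+1}x_k,\\
M_n(s):=\lambda_{n+1}\Gamma_{k,n+1}(s)-s,\qquad
Z_n:=\lambda_{n+1}(X^k-\Gamma_{k,n+1}).
\end{gather*}
Then $\ell_n(X_s)=s+M_n(s)+Z_n(s)$ and $\tau_{n+1}/\tau_n=4^{-n}$. Also
$\delta_n=1/\lambda_{n+1}$, so that $\delta_n/\tau_{n+1}=2^{-n-1}$. The
rate of $Z_n$ is estimated by one value of its Bernstein function, as in
Theorem \ref{t.GHT}\,b):
\begin{align*}
\tau_nr_n(\tau_n)&\le e\,\tau_n\sum_{j\ne n,\,n+1}\lambda_j
\log\Big(1+\frac{\lambda_{n+1}}{\tau_n\lambda_j^2}\Big)\\
&\le2e\,\tau_n\lambda_{n-1}\log(1+\lambda_{n+1}^2)
+e\sum_{j>n+1}\frac{\lambda_{n+1}}{\lambda_j}=\rmO(n^22^{-n}).
\end{align*}
So Proposition \ref{p.thin} applies.

c) We may suppose that $F\ne\{0\}$. The projection is a L\'evy process in
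the Euclidean space $F$, with exponent $\psi|_F$ and with transition
densities. Some coordinate vector, say the $k$-th, does not lie in $F$.
Then $\max_{l\ne k}|y_l|$ is a norm on $F$, and so there is $\theta>0$ with
\[
\max_{l\ne k}|y_l|\ge\theta|y|\qquad(y\in F).
\]
Let $n\equiv k$ be large and let $y\in F$. For real $u$ one has
$|\log(1+iu)|\le\min(|u|,\,2+\log(1+|u|))$. If $|y|\le\lambda_n^2/(4d)$,
this gives
\[
|\psi(y)|\le d\,\big(2+\log(1+\lambda_n^2)\big)\sum_{j<n}\lambda_j
+d\,|y|\sum_{j\ge n}\frac1{\lambda_j}
\le\rmo(\lambda_n)+\frac{\lambda_n}2\le\lambda_n .
\]
On the other hand, every $g_l$ with $l\ne k$ contains the summand of index
$n$. If $|y|>\lambda_n^2/(4d)$, then \eqref{e.re} therefore yields
$\re\psi(y)\ge c_0\lambda_n$, where
$c_0:=\frac12\log(1+\theta^2/(4d)^2)$. For all large $n\equiv k$ we have
shown that
\begin{equation}\label{e.gap}
y\in F,\quad|\psi(y)|>\lambda_n\qquad\Longrightarrow\qquad
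\re\psi(y)\ge c_0\lambda_n .
\end{equation}

Suppose that the projection fails (H). Lemma \ref{l.shell} provides
$\Lambda$ and points $y^{(j)}\in F$ with $|\psi(y^{(j)})|>\Lambda^{j-1}$
and $\re\psi(y^{(j)})=\rmo(\Lambda^j)$. For large $n\equiv k$ choose $j$
with $\Lambda^{j-2}<\lambda_n\le\Lambda^{j-1}$. Then \eqref{e.gap} gives
$\re\psi(y^{(j)})\ge c_0\Lambda^{j-2}$ for infinitely many $j$, a
contradiction.
\end{proof}

\section{Examples}

We turn to classes of processes for which the hypotheses of Theorem
\ref{t.main} can be checked directly.

\subsection*{Unimodal L\'evy Measures and Self-Decomposable Processes}

On the line it is enough that the L\'evy density has no narrow peaks near
the origin. No relation between its positive and negative parts is needed.

\begin{thm}\label{t.density}
Let $X$ be a real L\'evy process whose L\'evy measure $\mu$ has a density
$\rho$ on $\{0<|x|<\delta\}$ for some $\delta>0$. Suppose that, for some
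$C>1$,
\begin{equation}\label{e.avg}
|x|\,\rho(x)\le C\,\mu\{u: |x|/C\le|u|\le C|x|\}\qquad(0<|x|<\delta).
\end{equation}
Then {\rm(H)} fails if and only if $X$ has bounded variation and non-zero
drift.
\end{thm}

\begin{proof}
If $Q=0$ and $\mu$ is finite, then $X$ is a compound Poisson process plus a
drift. For a non-zero drift use Proposition \ref{p.known}\,a). For zero
drift, $X$ stays at its starting point for a positive time, so only the
empty set is thin.

In all other cases $q(v)\to\infty$, and $X$ has transition densities,
because either $Q>0$ or the absolutely continuous part of $\mu$ is infinite
\cite[Theorem 27.7]{Sa99}. Let $\varepsilon:=1/(2C^5)$ and, for $v\ge1$,
\[
A:=\{x: 1/v<|x|<\delta,\ \dist(xv,2\pi\Z)<\varepsilon\}.
\]
This set is covered by intervals of length $2\varepsilon/v$ centred at the
points $2\pi j/v$, $j\ne0$. At most $2Rv/5$ of them meet $[-R,R]$, so
$A\cap[-R,R]$ has Lebesgue measure at most $\varepsilon R$ for every $R>0$.
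By \eqref{e.avg} and Fubini's theorem,
\begin{align*}
\mu(A)&\le C\int_{|u|>1/(Cv)}\
\int_{A\cap\{|u|/C\le|x|\le C|u|\}}\frac{\ud x}{|x|}\ \mu(\ud u)\\
&\le C^3\varepsilon\,\mu\{|u|>1/(Cv)\}\le C^5\varepsilon\,q(v)=q(v)/2 .
\end{align*}
If $1/v<|x|<\delta$ and $x\notin A$, then
$1-\cos xv\ge1-\cos\varepsilon$. Together with \eqref{e.small} this gives
\[
q(v)\le\Big(3+\frac1{1-\cos\varepsilon}\Big)\re\psi(v)
+\frac{q(v)}2+\mu\{|x|\ge\delta\}.
\]
Since $q(v)\to\infty$, condition b) of Theorem \ref{t.main} is satisfied.
\end{proof}

A unimodal L\'evy measure satisfies \eqref{e.avg} with $C=2$, and the
L\'evy measure of a self-decomposable process is unimodal
\cite[Corollary 15.11]{Sa99}. We obtain the following.

\begin{cor}\label{c.unimodal}
A real L\'evy process with a unimodal L\'evy measure, and in particular a
real self-decomposable process, satisfies {\rm(H)} unless it has bounded
variation and non-zero drift.
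\end{cor}

\subsection*{Subordinators}

For a subordinator, Theorem \ref{t.GHT}\,b) gives
$\psi^*(v)\le2r(1/v)\le2e\,g(v)$. Theorem \ref{t.main}\,a) therefore has
the following consequence.

\begin{cor}\label{c.sub}
Let $Z$ be a subordinator with resolvent densities whose Bernstein function
satisfies $|g(iv)|\ge c\,g(v)$ for some $c>0$ and all large $v$. Then $Z$
satisfies {\rm(H)} if and only if its drift is zero.
\end{cor}

By Theorem \ref{t.GHT}\,c), the inequality holds for special Bernstein
functions. In that case the conclusion was proved by another method in
\cite[Theorem 3.3]{HSZ15}.

\begin{exa}\label{x.HSZ}
Let $0<\alpha<1$, and let a driftless subordinator have the L\'evy density
$x^{-1-\alpha}$ on a union of intervals $(t_j/2,t_j)$ and $0$ elsewhere.
For suitable $t_j\to0$ such a process violates Rao's condition
\cite[Section 5]{HSZ15}, and whether it satisfies (H) is recorded as
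undecided in \cite[Section 2.1]{HS19}. It does, for any choice of the
$t_j$. Indeed, on $(t_j/2,t_j)$ we have $x\rho(x)\le2t_j^{-\alpha}$, while
this interval has mass at least $t_j^{-\alpha}/2$. So \eqref{e.avg} holds
with $C=4$.
\end{exa}

Glover and Rao \cite{GR86} proved that a standard Markov process, time
changed by an independent subordinator satisfying (H), itself satisfies
(H). By Corollary \ref{c.unimodal}, every driftless subordinator with a
decreasing L\'evy density can be used for this purpose.

\subsection*{Nearly Isotropic Jumps}

Let $d\ge2$ and $Q=0$, and suppose that $\mu$ lies between two positive
multiples of a rotation invariant measure. The mean of
$1-\cos\langle x,y\rangle$ over the sphere $|x|=t$ is at least
$c_d\min(1,t^2|y|^2)$ with $c_d>0$. Hence condition b) of Theorem
\ref{t.main} holds, whatever the value of $\gamma$. If such a process has
resolvent densities, then it satisfies (H) unless it has bounded variation
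and non-zero drift.

\appendix

\section{}\label{s.app}

We show that the constant $c$ in Theorem \ref{t.main}\,a) and Corollary
\ref{c.sub} cannot be replaced by a function tending to zero. For a
driftless subordinator both $\psi^*(v)$ and $g(v)$ are at most
$2r(1/v)=\rmo(v)$, so the next theorem suffices. That driftless
subordinators can fail (H) is Sun's result \cite{Su26a}. The point here is
the lower bound.

\begin{thm}\label{t.sharp}
Let $\varepsilon:(0,\infty)\to(0,\infty)$ satisfy $\varepsilon(v)\to0$ as
$v\to\infty$. There is a driftless subordinator with transition densities
which fails {\rm(H)} and whose Bernstein function satisfies
\[
|g(iv)|\ge\varepsilon(v)\,v\qquad\text{for all large $v$}.
\]
\end{thm}

\begin{proof}
For $n\ge1$ put $b_n:=2^{-n^2}$ and $B_n:=\sum_{j>n}b_j$, and define
\[
\kappa_1:=1,\qquad
\kappa_{n+1}:=\Big(1+\frac{2b_n}{\kappa_nB_n}\Big)^{-1},\qquad
c_n:=\frac{\kappa_{n+1}B_n}4 .
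\]
Starting from $x_0:=1$ and $v_0:=0$, we choose $x_n>0$ recursively and write
\[
\lambda_n:=b_n/x_n,\qquad v_n:=\kappa_n/x_n,\qquad\tau_n:=x_{n-1}/b_n .
\]
We take $x_{n-1}/x_n$ to be an integer $\ge2$, so large that
$\tau_{n+1}\le\tau_n/2$, $v_n\ge v_{n-1}+1$ and
\begin{equation}\label{e.choice}
c_nv_n\ge2\sum_{j<n}\lambda_j+2n+2,\qquad
\sup_{v\ge v_n}\varepsilon(v)\le c_n .
\end{equation}
This is possible since $\kappa_n$ and $c_n$ do not depend on the $x_j$.

Let $X:=\sum_{n\ge1}P_n+W$ with independent summands. Here $P_n$ is a
Poisson process with intensity $\lambda_n$ and jump size $x_n$, and $W$ is
the driftless subordinator whose L\'evy measure is the sum of the uniform
distributions on $(0,x_n)$, $n\ge1$. That measure is infinite and
absolutely continuous, so $X$ has transition densities. The drift of $X$ is
zero, and
\[
g(z)=\sum_{n\ge1}\lambda_n(1-e^{-x_nz})+\sum_{n\ge1}\big(1-\Ce_{x_n}(z)\big).
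\]

For $j<n$ the process $P_j/b_n$ takes its values in $\tau_n\Z$. Hence the
congruence in Proposition \ref{p.thin} holds with
\[
\ell_n(x):=\frac x{b_n},\qquad M_n(s):=\frac{P_n(s)}{b_n}-s,\qquad
Z_n:=\frac1{b_n}\Big(W+\sum_{j>n}P_j\Big).
\]
Here $\delta_n/\tau_{n+1}=b_{n+1}/b_n$ and
\[
\tau_nr_n(\tau_n)\le\frac{B_n}{b_n}+\tau_n\sum_{j\ge1}\min(1,x_j/x_{n-1})
\le\frac{B_n}{b_n}+n\tau_n .
\]
So \eqref{e.sum} is satisfied, and $X$ fails (H).

Now let $v_n\le v\le v_{n+1}$, so that $x_{n+1}v\le\kappa_{n+1}\le1$. Write
\[
g(iv)=\lambda_n(1-e^{-ix_nv})+iB_nv+R .
\]
Using $|1-e^{-iu}-iu|\le u^2/2$ for the Poisson terms with $j>n$, and
$|1-\Ce_x(iv)|\le\min(2,xv)$, we obtain from \eqref{e.choice}
\[
|R|\le2\sum_{j<n}\lambda_j+\frac12B_nx_{n+1}v^2+2n+2\le3c_nv .
\]
Since $\lambda_n/v\le b_n/\kappa_n$, the main term satisfies
\[
|\lambda_n(1-e^{-ix_nv})+iB_nv|\ge|\lambda_n+iB_nv|-\lambda_n
\ge\frac{(B_nv)^2}{2\lambda_n+B_nv}\ge\kappa_{n+1}B_nv=4c_nv .
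\]
Therefore $|g(iv)|\ge c_nv\ge\varepsilon(v)v$.
\end{proof}

\end{document}
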